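\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\RP}{{\mathbb{RP}^1}}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
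\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\bf Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{\bf Remark}

\begin{document}

\title[Kotani theory and localisation for Hankel operators]{Lyapunov exponents, Kotani theory and complete localisation for Hankel operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct $2\times2$ transfer matrices and Weyl solutions for every bounded positive integral Hankel operator on the half-line. For ergodic families this gives a Lyapunov exponent, which we express through the Green potential of the density of states in a half-plane. We prove that the absolutely continuous spectrum is given by the zero set of this exponent, and that it can be present only if the family is deterministic. For Hankel operators built from bounded independent identically distributed blocks, we prove that the whole spectrum is almost surely pure point, with exponentially localised eigenfunctions at all non-zero eigenvalues. The disorder may be arbitrarily weak and arbitrarily singular. In particular, the random Kronig--Penney--Hankel model is localised for all values of its parameters, including Bernoulli weights.
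\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
A Hankel operator in $L^2(\bbR_+)$ is an integral operator with a kernel of the form $h(t+s)$. The bounded positive semi-definite (\emph{positive}, for short) ones are parametrised by measures as follows. For $x\in\bbR$ let
\[
e_x(t)=e^{-x/2}\exp(-te^{-x}),\qquad\text{so that}\qquad
\jap{e_x,e_y}=k(x-y),\quad k(x)=\frac1{2\cosh(x/2)}.
\]
The function $e_x$ is concentrated near $\log t=x$. The bounded positive Hankel operators are exactly the operators
\begin{equation}\label{eq:H}
H_\mu=\int_\bbR\jap{\cdot,e_x}e_x\,d\mu(x),
\end{equation}
where $\mu$ is a positive measure with $\sup_x\mu((x,x+1))<\infty$; see \cite[Section~2]{PP}. We fix $M>0$ and denote by $\calM$ the set of measures for which this supremum is at most $M$. It is compact and metrisable in the vague topology. Dilations in $L^2(\bbR_+)$ correspond to the translations $\theta_x\mu=\mu(\cdot+x)$.

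Pushnitski and Sobolev \cite{PS} showed that for periodic $\mu$ the spectrum of $H_\mu$ closely resembles that of a periodic Schr\"odinger operator on the line. One would like to know whether the main theorems on ergodic Schr\"odinger operators in one dimension also hold for $H_\mu$. Their proofs depend on the Cauchy problem for a second order equation, whereas $H_\mu$ is non-local. In this paper we find a substitute for the Cauchy problem and use it to prove the Thouless formula, Kotani's theorems and complete Anderson localisation.

\subsection{Main results}
We write $E$ for the spectral parameter and $\lambda=1/E$. Put
\[
G(x,y;\lambda)=\jap{(I-\lambda H_\mu)^{-1}e_x,e_y},\qquad R(x,y;\lambda)=G(x,y;-\lambda).
\]
As $H_\mu\ge0$, the kernel $R$ is analytic near all $\lambda>0$, even when $1/\lambda$ belongs to the spectrum.

\begin{theorem}\label{thm.weyl}
Let $\mu\in\calM$ and $\lambda\in\bbC\setminus(-\infty,0)$.
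\begin{enumerate}[\rm (i)]
\item The functions $x\mapsto\sinh(x-y)R(x,y;\lambda)$, $y\in\bbR$, span a two-dimensional space $\calS_\mu(\lambda)$. The expression
\[
W(u_1,u_2)=\frac{u_1'(x)u_2(x)-u_1(x)u_2'(x)}{2R(x,x;\lambda)}
\]
does not depend on $x$ and is a non-degenerate form on $\calS_\mu(\lambda)$.
\item If $\lambda\notin\bbR$, then $\calS_\mu(\lambda)$ has a basis $\varphi,\psi$, square integrable near $-\infty$ and $+\infty$ respectively, such that for all $x,y\in\bbR$
\begin{equation}\label{eq:green}
G(x,y;\lambda)=\frac{\varphi(x)\psi(y)}{W(\varphi,\psi)}-e^{x-y}R(x,y;\lambda).
\end{equation}
\end{enumerate}
\end{theorem}

For $u\in\calS_\mu(\lambda)$ we call $\vec u(x)=\bigl(u(x),u'(x)/(2R(x,x;\lambda))\bigr)^\top$ the \emph{Cauchy data} of $u$ at $x$. The \emph{transfer matrices} $T_\mu(x,y;\lambda)\in SL_2(\bbC)$ are defined by $\vec u(x)=T_\mu(x,y;\lambda)\vec u(y)$.

Now let $\mu\in\calM$ be random, with a law $\bP$ that is invariant and ergodic under the translations. We then call $H_\mu$ an \emph{ergodic Hankel operator}. Families that are ergodic under a lattice $\tau\bbZ$ are included by applying an independent translation, uniformly distributed on $[0,\tau)$. The \emph{Lyapunov exponent} is
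\[
L(E)=\gamma(1/E),\qquad \gamma(\lambda)=\lim_{x\to+\infty}x^{-1}\,\bE\log\norm{T_\mu(x,0;\lambda)}\ge0 .
\]
The \emph{density of states} $\nu$ is the almost sure vague limit on $(0,\infty)$, as $N\to\infty$, of the eigenvalue counting measure of $H_{\mu|_{[0,N]}}$ divided by $N$; see Section~\ref{sec.ids} and compare \cite{PP}.

\begin{theorem}[Thouless formula]\label{thm.thouless}
For every ergodic Hankel operator and every $E>0$,
\[
L(E)=\frac12-\int_0^\infty\log\Abs{\frac{E+t}{E-t}}\,d\nu(t).
\]
In particular, $\nu([a,b])\le\bigl(2\log\frac{\sqrt b+\sqrt a}{\sqrt b-\sqrt a}\bigr)^{-1}$ for all $0<a<b$.
\end{theorem}

\begin{theorem}[Kotani theory]\label{thm.kotani}
Let $H_\mu$ be an ergodic Hankel operator and let $\mathcal Z=\{E>0:L(E)=0\}$.
\begin{enumerate}[\rm (i)]
\item Almost surely, the absolutely continuous part of $H_\mu$ is unitarily equivalent to the multiplication by $E$ in $L^2(\mathcal Z,dE;\bbC^2)$.
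\item If $\mathcal Z$ has positive Lebesgue measure, then any two measures in $\supp\bP$ that coincide on a half-line are equal.
\item If $\mu=\sum_n\varkappa_n\delta_{n\tau}$, where $\{\varkappa_n\}$ is an ergodic non-periodic sequence taking finitely many values, then almost surely $H_\mu$ has no absolutely continuous spectrum.
\end{enumerate}
\end{theorem}

\begin{definition}\label{def.random}
Let $\tau,d>0$, and let $\omega_n$, $n\in\bbZ$, be independent identically distributed positive measures on $[0,d]$ of uniformly bounded mass, which are not almost surely constant. If $\mu_\omega=\sum_n\omega_n(\cdot-n\tau)$, we call $H_{\mu_\omega}$ a \emph{random Hankel operator}.
\end{definition}

The case $\omega_n=\varkappa_n\delta_0$ is the \emph{random Kronig--Penney--Hankel} (rKPH) model of \cite{PP}; we allow the weights $\varkappa_n$ to vanish.

\begin{theorem}[Complete localisation]\label{thm.loc}
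Let $H$ be a random Hankel operator.
\begin{enumerate}[\rm (i)]
\item Almost surely, $H$ has pure point spectrum, and each eigenfunction $f$ with a non-zero eigenvalue satisfies $\abs{f(t)}\le C_f\,t^{-1/2}e^{-c_f\abs{\log t}}$ with some $c_f>0$.
\item There is a non-random set $\calE\subset(0,\infty)$, which can accumulate only at $0$, such that $L>0$ outside $\calE$, and for every compact interval $J\subset(0,\infty)\setminus\calE$
\begin{equation}\label{eq:dyn}
\bE\sup_{\abs{g}\le\chi_J}\abs{\jap{g(H)e_x,e_y}}\le Ce^{-c\abs{x-y}},\qquad x,y\in\bbR .
\end{equation}
The supremum is taken over Borel functions $g$.
\item For the rKPH model one can take $\calE=\varnothing$.
\end{enumerate}
\end{theorem}

\begin{remark*}
\begin{enumerate}[1.]
\item Theorem~\ref{thm.loc} has no hypothesis on $\tau$, on the strength of the disorder, or on the regularity of its distribution. It covers Bernoulli weights, random densities and randomly displaced point masses.
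\item The bound on $\nu([a,b])$ does not involve $M$ or $\bP$. Its sharp form is given in Section~\ref{sec.sharp}; the one-band periodic operators of \cite{PS} are extremal.
\item Positivity of $H$ is used throughout. We make no claims about sign-indefinite operators, which may have flat bands \cite{PS}.
\end{enumerate}
\end{remark*}

\subsection{Motivation I: ergodic Hankel operators}
These operators were introduced by Pastur and Pushnitski \cite{PP}. They constructed the density of states and proved its continuity in the positive case. For the rKPH model they obtained Lifshitz tails, a Wegner bound, and localisation in an asymptotic regime. In \cite[Section~1.4]{PP} they identify the lack of transfer matrices, Lyapunov exponents and $m$-functions as a fundamental difficulty of the subject.

The work closest to Theorem~\ref{thm.weyl} is that of Pushnitski \cite{P}. He proves that the equation $Hf=Ef$ has at most two linearly independent solutions of tempered growth. For a class of trace class operators he also constructs two distinguished functions solving this equation up to a rank one term, and uses the determinant \eqref{eq:Delta} below. Our Lemma~\ref{lma.compact} is a variant of that algebra, which rests on the Lyapunov equations of \cite{MPT,PT}. For compactly supported $\mu$, the two-dimensionality in Theorem~\ref{thm.weyl} is an instance of the resolvent formula for integrable operators \cite{IIKS}.

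\subsection{Motivation II: Schr\"odinger and long-range operators}
The models for Theorem~\ref{thm.kotani} are the Ishii--Pastur theorem and the results of Kotani \cite{K1,K2}; the averaging argument in Section~\ref{sec.kotani} follows the pattern of \cite{K1,Simon}. The models for Theorem~\ref{thm.loc} are \cite{CKM,DSS}, and \cite{GZ} for the bound \eqref{eq:dyn}. In \cite{DSS} a reflection coefficient is used to control exceptional energies, as it is here.

Our transfer matrices depend on the whole of $\mu$, so they are not independent. We treat them by holonomies and the invariance principle \cite{Led,BGV,AV}, which were applied to Schr\"odinger operators in \cite{ADZ}. The passage from large deviations to localisation uses ideas of \cite{vDK,B7,JZ}.

The rKPH model can be viewed as a lattice model with the infinite range hopping $k((n-m)\tau)$. For power-law hopping, Jiang and Shi \cite{JS} recently proved localisation at every disorder by fractional moments and spectral averaging; these methods need a regular single-site distribution. Bernoulli potentials with long-range hopping are studied, in connection with unique continuation, in \cite{LSZ}.

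\subsection{The holonomies}
Suppose two measures agree on a left half-line. For a differential equation the two solution spaces would be identified by restriction to that half-line. Here this is impossible, since the elements of $\calS_\mu(\lambda)$ are real analytic. Our main tool is an explicit isomorphism \eqref{eq:Phi} which takes the place of restriction. It converts the transfer matrices into a cocycle that depends only on the past, and so brings independence into play. Together with the symmetry $\varphi(x;\lambda)=e^x\psi(x;-\lambda)$, it also gives the uniqueness theorem behind Theorem~\ref{thm.kotani}(ii).

\subsection{The structure of the paper}
Theorems~\ref{thm.weyl} and \ref{thm.thouless} are proved in Sections~\ref{sec.weyl} and \ref{sec.thouless}. Section~\ref{sec.hol} contains the holonomies and the uniqueness theorem. Theorem~\ref{thm.kotani} is proved in Section~\ref{sec.kotani}, and Theorem~\ref{thm.loc} in Sections~\ref{sec.ldt} and \ref{sec.loc}.

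\subsection{Notation and terminology}
Inner products are linear in the first argument. We often omit $\mu$ and $\lambda$. For a kernel $A$ and a measure $\eta$, we denote by $A\eta$ the operator $u\mapsto\int A(\cdot,\xi)u(\xi)\,d\eta(\xi)$. The \emph{matrix} of a linear map between two spaces $\calS_\mu(\lambda)$ refers to the Cauchy data at $0$. Positive constants $C,c$ may differ at each occurrence, and $a\asymp b$ means $ca\le b\le Ca$. We use the Luzin--Privalov theorem: an analytic function in the upper half-plane with zero non-tangential limits on a set of positive measure vanishes identically.

\section{Transfer matrices: proof of Theorem~\ref{thm.weyl}}\label{sec.weyl}

\subsection{Preliminaries}
The vectors $e_x$ depend smoothly on $x$, and those with rational $x$ span a dense subspace. Let $\mathcal L:L^2(\bbR_+)\to L^2(\mu)$ be given by $(\mathcal Lf)(x)=\jap{f,e_x}$. Then $H_\mu=\mathcal L^*\mathcal L$, while $K_\mu=\mathcal L\mathcal L^*$ is the operator in $L^2(\mu)$ with the kernel $k(x-y)$. The Schur test for $k$ and $k''$ gives
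\begin{equation}\label{eq:schur}
\int\bigl(\abs{\jap{f,e_x}}^2+\abs{\jap{f,\partial_xe_x}}^2\bigr)d\mu(x)\le CM\norm f^2,\qquad\mu\in\calM .
\end{equation}
Formula \eqref{eq:H} also defines $H_\eta$ for signed measures $\eta$. Since $H_\eta e_y=\int k(x-y)e_x\,d\eta(x)$ and $k$ decays exponentially, the map $\eta\mapsto H_\eta$ is continuous from the vague to the strong topology on any set where $\sup_x\abs\eta((x,x+1))$ is bounded.

Fix $r>0$ such that $r\norm{H_\mu}\le1$ on $\calM$, and let
\[
\calD_+=\bbC\setminus(-\infty,-r],\qquad\calD=\calD_+\setminus[r,\infty).
\]
The kernel $R$ and its derivatives in $x,y$ are analytic in $\lambda\in\calD_+$ and jointly continuous in $(\mu,x,y,\lambda)$. This kernel is symmetric, and real for real $\lambda$. The maps $e_x\mapsto e_{x+a}$ and $e_x\mapsto e_{-x}$ extend to unitary operators. Hence $R_{\theta_a\mu}(x,y)=R_\mu(x+a,y+a)$, and each statement below has a \emph{mirror image} under $x\mapsto-x$.

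We introduce
\[
Q(x,y)=e^{x-y}R(x,y),\qquad\Pi(x,y)=2\sinh(x-y)R(x,y)\qquad(\lambda\in\calD_+),
\]
\[
F=G+Q,\qquad D(x)=F(x,x)=2\jap{(I-\lambda^2H^2)^{-1}e_x,e_x}\qquad(\lambda\in\calD).
\]
The number $D(x)$ is never zero. Indeed, it is positive if $\lambda^2$ is real or $He_x=0$, and otherwise $\Im D(x)$ has the sign of $\Im\lambda^2$. For the same reason $R(x,x)\ne0$ on $\calD_+$.

\subsection{Compactly supported measures}
Let $G_0,Q_0$ be the kernels for the zero measure, and let $v(x)=e^{x/2}$, $w(x)=e^{-x/2}$. Everything rests on the elementary identity
\begin{equation}\label{eq:basic}
G_0(x,y)+Q_0(x,y)=(1+e^{x-y})k(x-y)=v(x)w(y).
\end{equation}
Let $\mu$ have compact support. Then $\Tr H=\mu(\bbR)/2$, and we set
\begin{equation}\label{eq:Delta}
\Delta(\lambda)=\frac{\det(I-\lambda H)}{\det(I+\lambda H)} .
\end{equation}
The resolvent identity reads
\[
G=G_0+\lambda G\mu G_0=G_0+\lambda G_0\mu G,\qquad Q=Q_0-\lambda Q\mu Q_0=Q_0-\lambda Q_0\mu Q.
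\]
Thus, on continuous functions, $I+\lambda G\mu=(I-\lambda G_0\mu)^{-1}$ and $I-\lambda Q\mu=(I+\lambda Q_0\mu)^{-1}$. For $\lambda\in\calD_+$ define $\varphi_*=(I-\lambda Q\mu)v$ and its mirror image $\psi_*$:
\begin{equation}\label{eq:jost}
\begin{aligned}
\varphi_*(x)&=e^{x/2}\Bigl(1-\lambda\int e^{(x-\xi)/2}R(x,\xi)\,d\mu(\xi)\Bigr),\\
\psi_*(x)&=e^{-x/2}\Bigl(1-\lambda\int e^{(\xi-x)/2}R(x,\xi)\,d\mu(\xi)\Bigr).
\end{aligned}
\end{equation}

\begin{lemma}\label{lma.compact}
For compactly supported $\mu$ and $\lambda\in\calD$,
\[
(I+\lambda G\mu)v=\varphi_*/\Delta,\qquad(I+\lambda G\mu)w=\psi_*/\Delta,\qquad F(x,y)=\varphi_*(x)\psi_*(y)/\Delta .
\]
\end{lemma}

\begin{proof}
Let $p=(I+\lambda G\mu)v$ and $\alpha=1+\lambda\int wp\,d\mu$. By \eqref{eq:basic}, the equation $(I-\lambda G_0\mu)p=v$ becomes $(I+\lambda Q_0\mu)p=\alpha v$. So $p=\alpha\varphi_*$. In $L^2(\mu)$, the operator $Q_0\mu=-K+\jap{\cdot,w}v$ is similar to $K$ through multiplication by $e^x$. Therefore
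\[
\det(I+\lambda K)=\det\bigl(I-\lambda K+\lambda\jap{\cdot,w}v\bigr)=\alpha\det(I-\lambda K),
\]
that is, $\alpha=1/\Delta$. This proves the first identity, and the second is its mirror image.

Apply to \eqref{eq:basic} the operator $I+\lambda G\mu$ in the variable $x$, and the operator $f\mapsto f-\lambda\int f(\xi)Q(\xi,\cdot)\,d\mu(\xi)$ in the variable $y$. These operations commute. The first takes $G_0$ to $G$ and the second takes $Q_0$ to $Q$. The left side becomes $(G-\lambda G\mu Q)+(Q+\lambda G\mu Q)=F$, and the right side becomes $p(x)\psi_*(y)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.weyl}}
We prove (i) for $\lambda\in\calD_+$ and (ii) for $\lambda\in\calD$. Let first $\lambda\in\calD$. The identity $F(x,y)F(0,0)=F(x,0)F(0,y)$ holds for compactly supported measures by Lemma~\ref{lma.compact}, and hence on $\calM$ by continuity. From now on we normalise
\begin{equation}\label{eq:weyl}
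\varphi(x)=\frac{F(x,0)}{D(0)},\quad\psi(y)=\frac{F(0,y)}{D(0)},\quad\text{so that}\quad F(x,y)=D(0)\varphi(x)\psi(y).
\end{equation}
These functions equal $1$ at the origin, and have no zeros since $D(x)\neq0$. By \eqref{eq:schur} they are square integrable on the left and right half-lines respectively, with respect to $dx$ or any measure in $\calM$. Next,
\[
\Pi(x,y)=F(x,y)-F(y,x)=D(0)\bigl(\varphi(x)\psi(y)-\psi(x)\varphi(y)\bigr).
\]
So all $3\times3$ minors of $\Pi$ vanish for $\lambda\in\calD$, and by continuity for $\lambda\in\calD_+$. The kernel $\Pi$ is antisymmetric, and $\partial_x\Pi(x,y)|_{y=x}=2R(x,x)\ne0$. Hence it has rank two, and
\begin{equation}\label{eq:Pi}
\Pi(x,y)=u_1(x)u_2(y)-u_2(x)u_1(y)
\end{equation}
for a basis $u_1,u_2$ of $\calS_\mu(\lambda)$, which can be taken real for real $\lambda$. Differentiating on the diagonal gives $W(u_1,u_2)=1$ at each point, which proves (i). In the same way $W(\varphi,\psi)=1/D(0)$, and \eqref{eq:weyl} becomes \eqref{eq:green}. \qed

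\subsection{Further properties}
From $F(0,x;-\lambda)=e^{-x}F(x,0;\lambda)$ we obtain
\begin{equation}\label{eq:sym}
\varphi(x;\lambda)=e^x\psi(x;-\lambda),\qquad\lambda\in\calD.
\end{equation}
By \eqref{eq:Pi}, for any fixed $y$ the elements of $\calS_\mu(\lambda)$ are characterised by
\begin{equation}\label{eq:cauchy}
u(x)=\frac{u'(y)\Pi(x,y)-u(y)\partial_y\Pi(x,y)}{2R(y,y)} .
\end{equation}
It follows that $T_\mu(x,y;\lambda)$ is jointly continuous, analytic in $\lambda\in\calD_+$ and real for real $\lambda$. By compactness and translation covariance, it is bounded for bounded $\abs{x-y}$, uniformly in $\mu$ and locally uniformly in $\lambda$.

Let $\supp\mu\subset[a,b]$. By Lemma~\ref{lma.compact} and continuity in $\lambda$, for all $\lambda\in\calD_+$ the functions $\varphi_*,\psi_*$ belong to $\calS_\mu(\lambda)$ and
\begin{equation}\label{eq:W}
W(\varphi_*,\psi_*)=\Delta(\lambda).
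\end{equation}
By \eqref{eq:jost}, for $x\le a$ the function $e^{-x/2}\varphi_*(x)-1$ and its derivative are $O(e^{(x-a)/2})$. Using the transfer matrices for $x$ within a bounded distance of $a$, we get
\begin{equation}\label{eq:tails}
\abs{\vec\varphi_*(x)}\asymp e^{x/2}\quad(x\le a),\qquad\abs{\vec\psi_*(x)}\asymp e^{-x/2}\quad(x\ge b),
\end{equation}
uniformly in $\mu,a,b$ and locally uniformly in $\lambda\in\calD_+$.

\section{The Thouless formula}\label{sec.thouless}

\subsection{The density of states}\label{sec.ids}
For a bounded or non-negative Borel function $f$ on $\calM$, the ergodic theorem gives, almost surely,
\begin{equation}\label{eq:palm}
\frac1N\int_{[0,N]}f(\theta_x\mu)\,d\mu(x)\to\bE_0f:=\bE\int_{[0,1)}f(\theta_x\mu)\,d\mu(x).
\end{equation}
Let $\mu_N=\mu|_{[0,N]}$, and mark the corresponding objects by the index $N$. A continuous function $f$ on $\calM$ is uniformly continuous, so
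\begin{equation}\label{eq:local}
f(\theta_x\mu_N)-f(\theta_x\mu)\to0\quad\text{uniformly as }\min(x,N-x)\to\infty .
\end{equation}
We have $\Tr(Hg(H))=\int\jap{g(H)e_x,e_x}\,d\mu(x)$ for bounded Borel $g\ge0$. Taking $g=\chi_{\{0\}}$, we see that $e_x$ is orthogonal to the kernel of $H$ for $\mu$-almost every $x$. Thus the formula
\begin{equation}\label{eq:ids}
\int_0^\infty tg(t)\,d\nu(t)=\bE_0\jap{g(H)e_0,e_0}
\end{equation}
defines a measure $\nu$ on $(0,\infty)$. By \eqref{eq:palm} and \eqref{eq:local}, almost surely
\begin{equation}\label{eq:szego}
N^{-1}\Tr\bigl(H_Ng(H_N)\bigr)\to\int_0^\infty tg(t)\,d\nu(t),\qquad g\in C[0,1/r].
\end{equation}
So $\nu$ is the density of states. Taking $g=\chi_{\{E\}}$, we also see that if $E>0$ and $\nu(\{E\})=0$, then almost surely $E$ is not an eigenvalue.

\subsection{Proof of Theorem~\ref{thm.thouless}}
Fix $\lambda\in\calD$. The function $q(\mu)=\psi_\mu'(0)$ is continuous on $\calM$, and $\psi'(x)/\psi(x)=q(\theta_x\mu)$. Thus $\psi'/\psi$ is bounded, and so is $\varphi'/\varphi$. By compactness, $\abs{\varphi(x)\psi(x)}=\abs{D(x)/D(0)}\asymp1$. Consequently $\norm{T(x,0)}\asymp\abs{\psi(x)}+\abs{\psi(x)}^{-1}$. By the ergodic theorem $x^{-1}\log\abs{\psi(x)}$ converges to a constant, which is non-positive because $\psi\in L^2(0,\infty)$. Hence, almost surely,
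\begin{equation}\label{eq:decay}
\frac1N\log\abs{\psi(N)}=\frac1N\Re\int_0^Nq(\theta_x\mu)\,dx\to-\gamma(\lambda).
\end{equation}
We compute $F_N(0,N)$ in two ways. By \eqref{eq:weyl}, \eqref{eq:local} and \eqref{eq:decay}, $\log\abs{F_N(0,N)}=-N\gamma(\lambda)+o(N)$. By Lemma~\ref{lma.compact}, \eqref{eq:tails} and the boundedness of the logarithmic derivatives,
\[
\log\abs{F_N(0,N)}=-N/2-\log\abs{\Delta_N(\lambda)}+O(1).
\]
Using \eqref{eq:szego}, we conclude that
\begin{equation}\label{eq:thouless}
\gamma(\lambda)=\frac12+\int_0^\infty\log\Abs{\frac{1-\lambda t}{1+\lambda t}}\,d\nu(t).
\end{equation}
To reach the positive half-line we argue as in \cite{CS}. Both sides of \eqref{eq:thouless} are subharmonic in $\calD_+$; the left side is the decreasing limit of $2^{-n}\bE\log\norm{T(2^n,0;\lambda)}$. They agree almost everywhere, hence everywhere in $\calD_+$. The bound on $\nu([a,b])$ follows from $L(\sqrt{ab})\ge0$. \qed

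\section{Holonomies and reflectionless measures}\label{sec.hol}

\subsection{The holonomies}
Let $\mu,\sigma\in\calM$ coincide on $(-\infty,a)$, and let $\eta=\sigma-\mu$. For $\lambda\in\calD_+$ and $u\in\calS_\sigma(\lambda)$ put
\begin{equation}\label{eq:Phi}
(\Phi_{\mu\sigma}u)(x)=u(x)+\lambda\int e^{x-\xi}R_\mu(x,\xi)u(\xi)\,d\eta(\xi).
\end{equation}
For measures coinciding on a right half-line we denote by $\Psi_{\mu\sigma}$ the mirror image of this map, in which $e^{x-\xi}$ is replaced by $e^{\xi-x}$. Both maps are covariant under translations, and real for real $\lambda$.

\begin{lemma}\label{lma.hol}
\begin{enumerate}[\rm (i)]
\item $\Phi_{\mu\sigma}$ is an isomorphism of $\calS_\sigma(\lambda)$ onto $\calS_\mu(\lambda)$, and $\Phi_{\mu\sigma}\Phi_{\sigma\rho}=\Phi_{\mu\rho}$.
\item For fixed $a$, the matrix of $\Phi_{\mu\sigma}$ is jointly continuous in $(\mu,\sigma,\lambda)$ and analytic in $\lambda\in\calD_+$.
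\item For $\lambda\in\calD$, the function $\Phi_{\mu\sigma}\varphi_\sigma$ is a multiple of $\varphi_\mu$, and
\begin{equation}\label{eq:refl}
W(\Phi_{\mu\sigma}\psi_\sigma,\psi_\mu)=\lambda\int\psi_\mu\psi_\sigma\,d\eta .
\end{equation}
\item For compactly supported measures, $\Phi_{\mu\sigma}\varphi_{*,\sigma}=\varphi_{*,\mu}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:cauchy} with $y=0$,
\begin{equation}\label{eq:urep}
u(\xi)=e^\xi\jap{f_1,e_\xi}+e^{-\xi}\jap{f_2,e_\xi},
\end{equation}
where $f_1,f_2\in L^2(\bbR_+)$ are linear in $\vec u(0)$, continuous in $(\sigma,\lambda)$ and analytic in $\lambda$. The measure $d\eta_1=e^{-2\xi}d\eta$ is uniformly locally bounded, since $\eta$ is supported in $[a,\infty)$. So the integral \eqref{eq:Phi} converges by \eqref{eq:schur}, and
\[
(\Phi_{\mu\sigma}u-u)(x)=\lambda e^x\jap{(I+\lambda H_\mu)^{-1}(H_\eta f_1+H_{\eta_1}f_2),e_x}.
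\]
This expression and its derivative in $x$ are continuous in $(\mu,\sigma,\lambda)$ and analytic in $\lambda$. The same holds for the integral in \eqref{eq:refl} when $\lambda\in\calD$, since by \eqref{eq:weyl} $\psi(\xi)$ has the form $\jap{g_1,e_\xi}+e^{-\xi}\jap{g_2,e_\xi}$. In view of \eqref{eq:cauchy}, the remaining assertions are stable under limits. It therefore suffices to prove them for compactly supported measures and $\lambda\in\calD$.

Let $Y_\mu=I-\lambda Q_\mu\mu$. We have $Y_\mu v=\varphi_{*,\mu}$, and by Lemma~\ref{lma.compact}
\[
Y_\mu w=(I+\lambda G_\mu\mu)w-\lambda F_\mu\mu w\in\calS_\mu(\lambda).
\]
Being injective, $Y_\mu$ maps the span of $v,w$ onto $\calS_\mu(\lambda)$. Moreover, $Y_\sigma^{-1}=Y_\mu^{-1}+\lambda Q_0\eta$ and $Y_\mu Q_0=Q_\mu$, so that $\Phi_{\mu\sigma}=Y_\mu Y_\sigma^{-1}$. This proves everything except \eqref{eq:refl}.

By Lemma~\ref{lma.compact}, $(I-\lambda G_0\sigma)\psi_\sigma$ is a multiple of $w$. Applying $I+\lambda G_\mu\mu$, we find that $\psi_\sigma-\lambda G_\mu\eta\psi_\sigma$ is a multiple of $\psi_\mu$. Since $Q_\mu=F_\mu-G_\mu$,
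\[
\Phi_{\mu\sigma}\psi_\sigma=\mathrm{const}\cdot\psi_\mu+\lambda D_\mu(0)\varphi_\mu\int\psi_\mu\psi_\sigma\,d\eta .
\]
Now \eqref{eq:refl} follows from $W(\varphi_\mu,\psi_\mu)=1/D_\mu(0)$.
\end{proof}

\subsection{Reflectionless measures}
The functions $G(0,0;\lambda)$ and $\partial_xG(0,0;\lambda)$ are, up to a factor, Cauchy transforms in $1/\lambda$. They have finite non-tangential limits from the upper half-plane at almost every $s>0$, and the limit of $D(0)$ is almost everywhere non-zero. At such points $\varphi$ and $\psi$ converge to a basis $\varphi(\cdot;s),\psi(\cdot;s)$ of $\calS_\mu(s)$, and \eqref{eq:weyl} holds for the limits.

We say that $\mu$ is \emph{reflectionless} on a Borel set $Z\subset(0,\infty)$ if $\psi(\cdot;s)=\overline{\varphi(\cdot;s)}$ for almost every $s\in Z$.

\begin{lemma}\label{lma.refl}
If $\mu$ is reflectionless on $Z$, then for every $x$
\begin{equation}\label{eq:ReD}
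\Re D(x;s)=0\quad\text{for almost every }s\in Z.
\end{equation}
Conversely, if \eqref{eq:ReD} holds for three distinct points $x$, then $\mu$ is reflectionless on $Z$. The measures that are reflectionless on $Z$ form a closed subset of $\calM$.
\end{lemma}

\begin{proof}
We have $D(x)=D(0)\varphi(x)\psi(x)$ and
\begin{equation}\label{eq:sumdiff}
\varphi'(0)+\psi'(0)=D'(0)/D(0),\qquad\varphi'(0)-\psi'(0)=2R(0,0)/D(0).
\end{equation}
If $\psi=\overline\varphi$, then $D(0)$ is purely imaginary, and so is $D(x)$.

For the converse, note that $\Re D(x;s)$ is a real quadratic form evaluated at the vector $(u_1(x),u_2(x))$ from \eqref{eq:Pi}. Two such vectors have the determinant $\Pi(x,y;s)$. For $x\ne y$ it is analytic in $s$ and non-zero at $s=0$, so it has at most countably many zeros. Thus for almost every $s\in Z$ the form vanishes on three distinct lines, and hence identically. Then $D(0)$ and $D'(0)$ are purely imaginary, and \eqref{eq:sumdiff} gives $\psi'(0)=\overline{\varphi'(0)}$. So $\psi=\overline\varphi$.

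In the first quadrant $\arg D_\mu(x;\lambda)$ is harmonic, takes values in $[0,\pi]$ and is continuous in $\mu$. Its boundary values therefore depend weak-$*$ continuously on $\mu$. Condition \eqref{eq:ReD} says that they equal $\pi/2$ on $Z$, so it is closed.
\end{proof}

\subsection{A uniqueness theorem}

\begin{theorem}\label{thm.unique}
Let $\mu,\sigma\in\calM$ coincide on a left half-line, and let $\mu$ be reflectionless on a set $Z$ of positive measure. Then $\sigma=\mu$ under either of the following conditions:
\begin{enumerate}[\rm (a)]
\item $\sigma$ is reflectionless on $Z$;
\item $\Phi_{\mu\sigma}\psi_\sigma$ is a multiple of $\psi_\mu$ for all $\lambda\in\calD$.
\end{enumerate}
\end{theorem}

\begin{proof}
With $\eta=\sigma-\mu$, consider the analytic functions
\[
\alpha_j(\lambda)=\int e^{-2j\xi}\psi_\mu(\xi;\lambda)\psi_\sigma(\xi;\lambda)\,d\eta(\xi),\qquad\lambda\in\calD,\quad j=0,1,\dots
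\]
By \eqref{eq:refl}, condition (b) means that $\alpha_0\equiv0$. For almost every $s\in Z$, the real isomorphism $\Phi_{\mu\sigma}$ takes $\overline{\varphi_\sigma}$ to a multiple of $\overline{\varphi_\mu}=\psi_\mu$. Hence (a) holds if and only if the left side of \eqref{eq:refl} has zero boundary values almost everywhere on $Z$. By the Luzin--Privalov theorem, (a) and (b) are equivalent. We may thus assume both.

We prove by induction that $\alpha_j\equiv0$ for all $j$. Suppose that $\alpha_j\equiv0$, and consider the bilinear form
\[
b(u,\tilde u)=\int e^{-2(j+1)\xi}u(\xi)\tilde u(\xi)\,d\eta(\xi)\quad\text{on }\calS_\mu(\lambda)\times\calS_\sigma(\lambda).
\]
By \eqref{eq:urep} and \eqref{eq:schur} it is well defined for all $\lambda\in\calD_+$. Its matrix is analytic there, and real for real $\lambda$. By \eqref{eq:sym}, for $\lambda\in\calD$
\[
b(\varphi_\mu,\varphi_\sigma)=\alpha_j(-\lambda)=0,\qquad b(\psi_\mu,\psi_\sigma)=\alpha_{j+1}(\lambda).
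\]
Almost everywhere on $Z$ the boundary values of these two functions are complex conjugate. So $\alpha_{j+1}\equiv0$, again by the Luzin--Privalov theorem.

At $\lambda=0$ we have $\psi_\mu=\psi_\sigma=w$. Thus $\int e^{-2j\xi}e^{-\xi}d\eta(\xi)=0$ for all $j\ge0$. The measure $e^{-\xi}d\eta$ is finite and $e^{-2\xi}$ is bounded on its support. The Weierstrass approximation theorem gives $\eta=0$.
\end{proof}

\section{Kotani theory: proof of Theorem~\ref{thm.kotani}}\label{sec.kotani}

\subsection{Main statement}
If $\mu=0$ almost surely, then $L=1/2$ and there is nothing to prove. Otherwise $\supp\mu$ is almost surely unbounded in both directions. Let $Z=\{s>0:\gamma(s)=0\}$.

\begin{theorem}\label{thm.refl}
Every $\mu\in\supp\bP$ is reflectionless on $Z$.
\end{theorem}

\begin{proof}
\emph{Step 1: a lower bound for $\gamma$.} Let $\lambda=s+i\eps$, where $s,\eps>0$. A prime on an integral will mean that an atom at the endpoint $x$ is counted with the weight $1/2$. Put
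\[
a_+(x)=\int'_{y\ge x}\abs{F(x,y)}^2d\mu(y),\qquad a_-(x)=\int'_{y\le x}\abs{F(y,x)}^2d\mu(y),
\]
and $P(x)=\int'_{y\ge x}\abs\psi^2d\mu$. By \eqref{eq:weyl}, $\abs{D}^2/a_+=\abs{\psi}^2/P$. Hence
\[
\int_{(0,N)}\frac{\abs D^2}{a_+}\,d\mu\le\log\int_{(0,\infty)}\abs\psi^2d\mu-\log\int_{[N,\infty)}\abs\psi^2d\mu ;
\]
at the atoms we have used $2(p-p')/(p+p')\le\log(p/p')$ for $p\ge p'>0$. Almost surely $\mu([N,N+1])\ge c$ along a sequence $N\to\infty$, and for these $N$ the last integral is at least $c\abs{\psi(N)}^2$. By \eqref{eq:palm} and \eqref{eq:decay}, $\bE_0(\abs D^2/a_+)\le2\gamma(\lambda)$. Here and below, functions under $\bE_0$ are evaluated at $x=0$. The mirror image is the same bound with $a_-$. Since $a_+^{-1}+a_-^{-1}\ge4/(a_++a_-)$,
\begin{equation}\label{eq:kot}
\bE_0\bigl(\abs D^2/\Sigma\bigr)\le\gamma(s+i\eps)/\eps,\qquad\text{where }\Sigma=\eps(a_++a_-).
\end{equation}

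\emph{Step 2: the limit $\eps\to0$.} By \eqref{eq:ids}, $\bE_0D=\int2t(1-\lambda^2t^2)^{-1}d\nu(t)$. So $\bE_0\Im D$ has a finite limit $n(s)$ for almost every $s$. By \eqref{eq:thouless}, $\partial_\eps\gamma(s+i\eps)=\bE_0\Im D$, and $\gamma(s+i\eps)\to\gamma(s)$ by monotone convergence. Thus for almost every $s\in Z$ the right side of \eqref{eq:kot} tends to $n(s)$. Next,
\[
\Sigma(x)=\eps\int\abs{G(x,y)+e^{-\abs{x-y}}R(x,y)}^2d\mu(y),\qquad\Im G(x,x)=\eps\int\abs{G(x,y)}^2d\mu(y).
\]
By \eqref{eq:schur}, $R(x,\cdot)$ stays bounded in $L^2(\mu)$. Hence, uniformly in $\mu$,
\[
\Sigma(x)^{1/2}=(\Im G(x,x))^{1/2}+O(\eps^{1/2}),\qquad\Im D(x)=\Im G(x,x)+O(\eps).
\]
It follows that $\bE_0\Sigma\to n(s)$ as well. As $(\Im D)^2/\Sigma\ge2\Im D-\Sigma$, \eqref{eq:kot} yields
\[
\bE_0\bigl((\Re D)^2/\Sigma\bigr)\le\gamma(s+i\eps)/\eps-2\bE_0\Im D+\bE_0\Sigma\to0 .
\]
By the Cauchy--Schwarz inequality, $\bE_0\abs{\Re D}\to0$. By Fatou's lemma and Fubini's theorem, almost surely \eqref{eq:ReD} holds for $\mu$-almost every $x$, and so for at least three points. Lemma~\ref{lma.refl} shows that almost every $\mu$, and then every $\mu\in\supp\bP$, is reflectionless on $Z$.
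\end{proof}

\subsection{Proof of Theorem~\ref{thm.kotani}}
(i) For almost every $s>0$, the multiplicity of the absolutely continuous spectrum at $1/s$ is the rank of the positive semi-definite kernel
\[
\mathcal N(x,y)=\Im G(x,y;s+i0)=\Im\bigl(D(0;s)\varphi(x;s)\psi(y;s)\bigr).
\]
Almost everywhere on $Z$ this is a non-zero multiple of $\Re(\varphi(x)\overline{\varphi(y)})$. It has rank two, since $\varphi$ and $\overline\varphi=\psi$ are linearly independent.

For almost every $s\notin Z$, the kernel $\mathcal N$ is almost surely defined. As $\mathcal N(\cdot,y)\in\calS_\mu(s)$, we can write $\mathcal N(x,y)=u(x)u(y)+\tilde u(x)\tilde u(y)$ with real $u,\tilde u\in\calS_\mu(s)$. The sum of the squared norms of the Cauchy data of $u$ and $\tilde u$ at $x$ is determined by $\mathcal N$ and $R$, and is a finite stationary process. Since $\gamma(s)>0$, by the Oseledets theorem it tends to $0$ or to $\infty$ as $x\to+\infty$. By Poincar\'e recurrence it vanishes almost surely, so $\mathcal N=0$. Fubini's theorem completes the proof of (i).

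(ii) Combine Theorem~\ref{thm.refl} with Theorem~\ref{thm.unique} or its mirror image.

(iii) Suppose that $\mathcal Z$ has positive measure. By (ii), on the support of the law of $\{\varkappa_n\}$ the values $\varkappa_n$, $n<0$, determine $\varkappa_0$. By compactness a fixed finite number of them suffices. A two-sided sequence over a finite alphabet obeying such a recursion is periodic, contrary to the hypothesis. \qed

\subsection{The sharp bound on the density of states}\label{sec.sharp}
The measure $\varkappa\sum_n\delta_{n\tau}$ gives a single spectral band $[a,b]$, see \cite[Section~2.8]{PS}. Its density of states $\nu_\tau$ has mass $1/\tau$ and is supported on this band. Its Lyapunov exponent is $\tau^{-1}$ times the logarithm of the spectral radius of $T(\tau,0)$, so it is continuous, and it vanishes on $[a,b]$ by Theorem~\ref{thm.kotani}(i). For any ergodic Hankel operator, two applications of Theorem~\ref{thm.thouless} now give
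\[
\frac12\nu([a,b])\le\iint\log\Abs{\frac{E+t}{E-t}}\,d\nu_\tau(t)\,d\nu(E)\le\frac1{2\tau}.
\]
Thus $\nu([a,b])\le1/\tau$, with equality for $\nu=\nu_\tau$.

\section{Random Hankel operators I: positivity and large deviations}\label{sec.ldt}

\subsection{The setup}
Let $\calA$ be the support of the law of $\omega_0$. It is weakly compact and has at least two points. Let $\Omega=\calA^\bbZ$, with the shift $(\vartheta\omega)_n=\omega_{n+1}$. We write $\omega=(\omega^-,\omega^+)$, where $\omega^-=(\omega_n)_{n<0}\in\Omega^-$ and $\omega^+=(\omega_n)_{n\ge0}$. For $\Lambda\subset\bbZ$ let $\mu_\Lambda=\sum_{n\in\Lambda}\omega_n(\cdot-n\tau)$. We take $M$ so large that all these measures lie in $\calM$.

Fix $\lambda>0$ and put $A(\omega)=T_{\mu_\omega}(\tau,0;\lambda)$. Let $h^-(\omega)$ be the matrix of $\Phi_{\mu_{(-\infty,-1]}\,\mu_\omega}$ and $h^+(\omega)$ the matrix of $\Psi_{\mu_{[0,\infty)}\,\mu_\omega}$. Define
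\[
A^\pm(\omega)=h^\pm(\vartheta\omega)A(\omega)h^\pm(\omega)^{-1},\qquad\Gamma(\omega)=h^-(\omega)h^+(\omega)^{-1},
\]
and $A_n^\pm(\omega)=A^\pm(\vartheta^{n-1}\omega)\cdots A^\pm(\omega)$. These definitions also make sense for sequences with entries in $\calA\cup\{0\}$. By Lemma~\ref{lma.hol}, the matrices $h^\pm,A^\pm,\Gamma$ and their inverses are real and continuous in $(\omega,\lambda)$, hence bounded locally uniformly in $\lambda$. So the cocycles $A^\pm$ have the exponents $\tau\gamma(\lambda)$ and $-\tau\gamma(\lambda)$.

By Lemma~\ref{lma.hol}(i), $A^-(\omega)$ represents the map $\Phi_{\mu_{(-\infty,0]}\,\mu_{(-\infty,-1]}}$, with Cauchy data taken at $0$ in the domain and at $\tau$ in the range. Therefore \emph{$A^-$ depends only on $(\omega^-,\omega_0)$}. Similarly, \emph{$A^+$ depends only on $\omega^+$}.

\begin{definition}\label{def.exc}
A number $\lambda>0$ is \emph{exceptional} if there are probability measures $m_\omega$ on $\RP$, defined for all $\omega\in\Omega$, such that $A(\omega)m_\omega=m_{\vartheta\omega}$, and $h^\pm(\omega)m_\omega$ depends only on $\omega^\pm$.
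\end{definition}

We may view $m_\omega$ as a measure on the real lines in $\calS_{\mu_\omega}(\lambda)$. The conditions then say that the family is preserved by the translation by $\tau$, by $\Phi$ whenever two sequences agree at all sufficiently negative indices, and by $\Psi$ whenever they agree at all sufficiently positive ones. In particular, the mirror image of our model has the same exceptional set.

\subsection{The exceptional set}

\begin{lemma}\label{lma.exc}
The exceptional set has no accumulation points in $[0,\infty)$. For the rKPH model it is empty.
\end{lemma}

\begin{proof}
Take a constant sequence in $\Omega$ with a non-zero entry, and a second sequence which differs from it only at $n=0$. Let $\mu$ and $\sigma\ne\mu$ be the corresponding measures. On $\calS_\mu(\lambda)$ consider the translation $Uu=u(\cdot+\tau)$ and the map $B=\Phi_{\mu\sigma}\Psi_{\sigma\mu}$. If $\lambda$ is exceptional, then $U$ and $B$ preserve a common probability measure $m$ on $\RP$.

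By Furstenberg's lemma, either $m$ is supported on at most two points, or its stabiliser in $PGL_2(\bbR)$ is compact. In both cases the stabiliser preserves a set of one or two points of the complex projective line. Hence $U^2$ and $B^2$ have a common eigenvector, and
\begin{equation}\label{eq:comm}
\det(U^2B^2-B^2U^2)=0 .
\end{equation}
The left side is analytic in $\calD_+$. If the exceptional set accumulates in $[0,\infty)$, then \eqref{eq:comm} holds identically. For $\lambda\in\calD$, the map $U$ is diagonal in the basis $\varphi_\mu,\psi_\mu$, and in this basis the determinant equals
\[
\bigl(\varphi_\mu(\tau)^2-\psi_\mu(\tau)^2\bigr)^2(\Tr B)^2B_{12}B_{21}.
\]
At $\lambda=0$ we have $\varphi_\mu=v$, $\psi_\mu=w$ and $B=I$, so the first two factors do not vanish identically. Thus either $\psi_\mu$ is an eigenvector of $B$ for all $\lambda\in\calD$, or $\varphi_\mu$ is.

In the first case $\Phi_{\mu\sigma}\psi_\sigma$ is a multiple of $\psi_\mu$, because $\Psi_{\sigma\mu}\psi_\mu$ is a multiple of $\psi_\sigma$. The operator $H_\mu\neq0$ is positive and periodic, so its non-zero spectrum is absolutely continuous by \cite[Theorem~1.2 and Lemma~2.8]{PS}. By Theorems~\ref{thm.kotani}(i) and \ref{thm.refl}, $\mu$ is reflectionless on a set of positive measure. Theorem~\ref{thm.unique} gives $\sigma=\mu$, a contradiction. The second case is the mirror image of the first, with $B^{-1}$ in place of $B$.

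In the rKPH model $\sigma-\mu=\beta\delta_0$ with $\beta\ne0$. Let $u_0=\Pi_\mu(\cdot,0)$. By \eqref{eq:Phi},
\[
\Phi_{\mu\sigma}u-\Psi_{\mu\sigma}u=\lambda\beta u(0)u_0,\qquad(\Psi_{\mu\sigma}u)(0)=(1+\lambda\beta R_\mu(0,0))u(0).
\]
The last coefficient is non-zero, as $\Psi_{\mu\sigma}$ is surjective. Hence $Bu=u+\beta'u(0)u_0$ with $\beta'\ne0$. Since $u_0(0)=0$, the map $B\neq I$ is unipotent. Its only invariant probability measure on $\RP$ is the point mass at $\bbR u_0$. So for exceptional $\lambda$, $u_0$ is an eigenvector of $U$, and $u_0(n\tau)=0$ for all $n$. This means that $R_\mu(n\tau,n'\tau)=0$ for $n\ne n'$. But $R_\mu$ is the kernel of $K_\mu(I+\lambda K_\mu)^{-1}$ in $L^2(\mu)$. Thus $K_\mu$ would be diagonal, which is false.
\end{proof}

\subsection{Positivity of the Lyapunov exponent}
We use Ledrappier's invariance principle \cite{Led}; see also \cite[Theorem~B]{AV}.

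\begin{proposition}\label{prp.led}
Let $\vartheta$ be an invertible ergodic transformation of a standard probability space. Let $\mathcal B$ be a sub-$\sigma$-algebra such that $\vartheta^{-1}\mathcal B\subset\mathcal B$ and the algebras $\vartheta^n\mathcal B$ generate the full $\sigma$-algebra. Let $A$ be a $\mathcal B$-measurable $GL_2(\bbR)$-valued function, bounded together with its inverse, whose Lyapunov exponents are equal. Then every measurable family of probability measures on $\RP$ with $A(\omega)m_\omega=m_{\vartheta\omega}$ almost surely coincides almost surely with a $\mathcal B$-measurable family.
\end{proposition}

\begin{lemma}\label{lma.pos}
If $\lambda>0$ is not exceptional, then $\gamma(\lambda)>0$.
\end{lemma}

\begin{proof}
Suppose that $\gamma(\lambda)=0$. By the Krylov--Bogolyubov argument on $\Omega\times\RP$ and disintegration, there is a measurable family with $A(\omega)m_\omega=m_{\vartheta\omega}$ almost surely. Apply Proposition~\ref{prp.led} to $A^+$ over $\vartheta$ and to $(A^-\circ\vartheta^{-1})^{-1}$ over $\vartheta^{-1}$. We get $h^\pm(\omega)m_\omega=m^\pm(\omega^\pm)$, and so
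\[
m^-(\omega^-)=\Gamma(\omega^-,\omega^+)\,m^+(\omega^+)\quad\text{almost surely}.
\]
Fixing a typical $\omega^+$, we see that $m^-$ has a continuous version. The same is true of $m^+$, and hence of $m_\omega$. The product measure has full support in $\Omega$, so for these versions all the identities hold everywhere. Thus $\lambda$ is exceptional.
\end{proof}

\subsection{Large deviations}
Consider the Markov chain whose states are pairs $(\omega^-,\ell)$, where $\ell\in\RP$ and the entries of $\omega^-$ lie in $\calA\cup\{0\}$. At each step we draw $b$ with the law of $\omega_0$, replace $\ell$ by $A^-(\omega^-,b)\ell$, and append $b$ to $\omega^-$. This is a Feller chain on a compact space.

If $\gamma(\lambda)>0$, let $\ell_s(\omega^+)\in\RP$ be the contracting Oseledets direction of $A^+$. Vectors not in this direction grow at the rate $\tau\gamma(\lambda)$. The contracting direction of $A^-$ is $\Gamma(\omega)\ell_s(\omega^+)$.

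\begin{lemma}\label{lma.atom}
If $\lambda$ is not exceptional, then for all $(\omega^-,\ell)\in\Omega^-\times\RP$
\[
f(\omega^-,\ell):=\bP\{\omega^+:\Gamma(\omega^-,\omega^+)\ell_s(\omega^+)=\ell\}=0 .
\]
\end{lemma}

\begin{proof}
The function $f$ is upper semicontinuous, since $\Gamma$ is continuous. The conditional probability of the above event given $\omega_0,\dots,\omega_{n-1}$ is the value of $f$ at the $n$th state of the chain. If $f\not\equiv0$, L\'evy's zero-one law gives $\sup f=1$. The set $\{f=1\}$ is then non-empty and compact. It is preserved by the step of the chain for almost every $b$, and hence for all $b\in\calA$. Its projection to $\Omega^-$ is closed and stable under appending symbols, so it is all of $\Omega^-$. Thus $\{f=1\}$ is the graph of a function $\ell(\omega^-)$, and this graph is invariant under $A^-$.

For each $\omega^-$, the line $\Gamma(\omega^-,\omega^+)^{-1}\ell(\omega^-)$ is continuous in $\omega^+$ and almost surely equal to $\ell_s(\omega^+)$. It is therefore independent of $\omega^-$. The point masses at $h^-(\omega)^{-1}\ell(\omega^-)$ now satisfy Definition~\ref{def.exc}, a contradiction.
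\end{proof}

\begin{lemma}\label{lma.ldt}
Let $\lambda_0>0$ be non-exceptional, $\gamma_0=\gamma(\lambda_0)$ and $\eps>0$. For all real $\lambda$ in a neighbourhood of $\lambda_0$, all $\omega^-$ with entries in $\calA\cup\{0\}$, and all unit vectors $z\in\bbR^2$,
\[
\bP\Bigl\{\omega^+:\max_{j\le n}\Abs{\log\abs{A_j^-(\omega)z}-j\tau\gamma_0}>\eps n\Bigr\}\le Ce^{-cn},
\]
with constants independent of $\lambda,\omega^-,z,n$. In particular, $\gamma|_{(0,\infty)}$ is continuous at $\lambda_0$.
\end{lemma}

\begin{proof}
We use the argument of Furstenberg and Kifer \cite{FK}. Let $\lambda=\lambda_0$, and let $\zeta(\omega^-,\bbR z)$ be the expectation of $\log\abs{A^-(\omega^-,b)z}$ over $b$. Then $\zeta_n:=n^{-1}\bE\log\abs{A_n^-z}$ is the integral of the continuous function $\zeta$ against the average of the first $n$ distributions of the chain started at $(\omega^-,\bbR z)$.

Any stationary measure $\pi$ is concentrated on $\Omega^-\times\RP$. There $\zeta_n\to\tau\gamma_0$ pointwise and boundedly, by Lemma~\ref{lma.atom}. Since $\int\zeta_n\,d\pi=\int\zeta\,d\pi$, we get $\int\zeta\,d\pi=\tau\gamma_0$. Every weak limit of the averaged distributions is stationary, even if the starting point varies with $n$. So $\zeta_n\to\tau\gamma_0$ uniformly on the whole state space.

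Fix $N$ with $\sup\abs{\zeta_N-\tau\gamma_0}<\eps/2$. This inequality persists for $\lambda$ near $\lambda_0$. The increments of $\log\abs{A_j^-z}$ over consecutive blocks of length $N$ are bounded, and their conditional expectations lie within $N\eps/2$ of $N\tau\gamma_0$. The Azuma--Hoeffding inequality and a union bound over $j\le n$ give the estimate. It implies $\tau\abs{\gamma(\lambda)-\gamma_0}\le\eps$.
\end{proof}

\section{Random Hankel operators II: proof of Theorem~\ref{thm.loc}}\label{sec.loc}

Let $\calE$ be the set of $E>0$ such that $1/E$ is exceptional. In view of Lemmas~\ref{lma.exc} and \ref{lma.pos}, it remains to prove \eqref{eq:dyn} and part (i). We write $H_\Lambda$ and $G_\Lambda$ for the objects associated with $\mu_\Lambda$.

\subsection{The finite volume Green function}

\begin{lemma}\label{lma.green}
Let $J'\subset(0,\infty)\setminus\calE$ be a compact interval. Then $\kappa=\min_{J'}L>0$, and for each $\eps>0$ there are $C,c$ with the following property. If $E\in J'$ and $\Lambda=\{0,\dots,n-1\}$, then with probability at least $1-Ce^{-cn}$ we have $E\notin\spec H_\Lambda$ and
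\[
\abs{G_\Lambda(x,y;1/E)}\le Ce^{\eps n-\kappa\abs{x-y}},\qquad x\in[0,n\tau+d],\quad y\in\bbR .
\]
\end{lemma}

\begin{proof}
By Lemmas~\ref{lma.pos} and \ref{lma.ldt}, $\kappa>0$. By compactness we may work with $\lambda=1/E$ near a fixed $\lambda_0$, and assume that $\eps<\tau\gamma_0$, where $\gamma_0=\gamma(\lambda_0)$. Note that $\kappa\le\gamma_0\le1/2$ by Theorem~\ref{thm.thouless}.

For the measure $\mu_\Lambda$ put $u_-=\varphi_*$, $u_+=e^{n\tau/2}\psi_*$ and $T=T(n\tau,0)$. By \eqref{eq:tails}, $\abs{\vec u_-(0)}\asymp\abs{\vec u_+(n\tau)}\asymp1$. Let $\tilde\omega$ be $\omega$ with the entries outside $\Lambda$ replaced by zero. Then
\[
T(j\tau,0)=h^-(\vartheta^j\tilde\omega)^{-1}A_j^-(\tilde\omega)h^-(\tilde\omega),
\]
and by Lemma~\ref{lma.hol}(iv) the vector $h^-(\tilde\omega)\vec u_-(0)=\vec v(0)$ is non-random. For $j\le n$, Lemma~\ref{lma.ldt} with the zero past applies to $A_j^-(\tilde\omega)$. Use it for this vector and for two basis vectors, and use its mirror image for $u_+$. With probability at least $1-Ce^{-cn}$ we obtain, for $0\le x\le n\tau$,
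\begin{equation}\label{eq:good}
\begin{gathered}
\Abs{\log\abs{\vec u_-(x)}-\gamma_0x}\le\eps n+C,\qquad\Abs{\log\abs{\vec u_+(x)}-\gamma_0(n\tau-x)}\le\eps n+C,\\
\norm T\le Ce^{\gamma_0n\tau+\eps n}.
\end{gathered}
\end{equation}
We claim that on this event, for large $n$,
\begin{equation}\label{eq:Wlow}
\abs{W(u_-,u_+)}\ge ce^{\gamma_0n\tau-3\eps n}.
\end{equation}
Let $(t_{ij})$ be the matrix of $T$ in orthonormal bases such that the first basis vector of the domain is parallel to $\vec u_-(0)$ and the second basis vector of the range is parallel to $\vec u_+(n\tau)$. Then $\abs{t_{11}t_{22}-t_{12}t_{21}}=1$ and
\[
\abs{W(u_-,u_+)}\asymp\abs{t_{11}},\quad\abs{\vec u_-(n\tau)}\asymp\abs{t_{11}}+\abs{t_{21}},\quad\abs{\vec u_+(0)}\asymp\abs{t_{11}}+\abs{t_{12}}.
\]
By \eqref{eq:good}, either $\abs{t_{11}}\ge ce^{\gamma_0n\tau-\eps n}$, or both $\abs{t_{12}}$ and $\abs{t_{21}}$ satisfy this bound. In the latter case use $\abs{t_{11}}\ge(\abs{t_{12}t_{21}}-1)/\norm T$. This proves \eqref{eq:Wlow}.

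By \eqref{eq:W}, $\Delta(\lambda)\neq0$, so $E\notin\spec H_\Lambda$. By continuity in $\lambda$, \eqref{eq:green} holds with $u_-,u_+$ in place of $\varphi,\psi$. Let $x\le y$, with at least one of these points in $[0,n\tau+d]$. From \eqref{eq:good}, \eqref{eq:tails} and $\gamma_0\le1/2$ we get $\abs{u_-(x)}\le Ce^{\gamma_0x+\eps n}$ and $\abs{u_+(y)}\le Ce^{\gamma_0(n\tau-y)+\eps n}$. Also $\abs R\le1/2$. Hence $\abs{G_\Lambda(x,y)}\le Ce^{5\eps n-\gamma_0\abs{x-y}}$. As $G_\Lambda$ is symmetric and $\eps$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Proof of \eqref{eq:dyn}}
Choose a compact interval $J'\subset(0,\infty)\setminus\calE$ containing $J$ in its interior. We may assume that $n=\lfloor\abs{x-y}/(2\tau)\rfloor$ is large. Let $\Lambda_x,\Lambda_y$ be blocks of $n$ consecutive integers with centres as near as possible to $x/\tau$ and $y/\tau$. They are disjoint, so $H_{\Lambda_x}$ and $H_{\Lambda_y}$ are independent.

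\emph{Step 1: two estimates at a fixed energy $E\in J'$.} Let $f=(I-H_{\Lambda_x}/E)^{-1}e_x$. The positive measure $\rho=\mu_\omega-\mu_{\Lambda_x}$ vanishes within the distance $n\tau/3$ of $x$, and
\[
\norm{(H-H_{\Lambda_x})f}^2\le C\int\abs{G_{\Lambda_x}(x,\xi;1/E)}^2d\rho(\xi).
\]
By Lemma~\ref{lma.green} with $\eps=\kappa\tau/6$, there is $\delta>0$ such that, with probability at least $1-Ce^{-6\delta n}$, the vector $f$ is defined and
\begin{equation}\label{eq:quasi}
\norm{(H-H_{\Lambda_x})f}\le Ce^{-3\delta n}.
\end{equation}
Next, $G_\Lambda$ is the kernel of $K_\Lambda(I-K_\Lambda/E)^{-1}$ in $L^2(\mu_\Lambda)$. On the event in Lemma~\ref{lma.green}, the Schur test bounds the norm of this operator by $Ce^{\eps n}$. Taking $\eps=\delta/2$, we obtain
\begin{equation}\label{eq:wegner}
\bP\{\dist(E,\spec H_{\Lambda_x})\le2e^{-\delta n}\}\le Ce^{-cn}.
\end{equation}
Both estimates also hold with $y$ in place of $x$.

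\emph{Step 2: all energies.} Split $J$ into $\lceil e^{3\delta n}\rceil$ disjoint intervals $J_i$ of equal length, with midpoints $E_i$. Outside an event of probability $Ce^{-3\delta n}$, \eqref{eq:quasi} holds at every $E_i$, for both $x$ and $y$. Since $\Tr H_{\Lambda_y}\le Cn$, the operator $H_{\Lambda_y}$ has at most $Cn$ eigenvalues in $J'$. By independence we can apply \eqref{eq:wegner} at each of them. So, outside an event of probability $Cne^{-cn}$, no $E_i$ lies within $e^{-\delta n}$ of both $\spec H_{\Lambda_x}$ and $\spec H_{\Lambda_y}$.

Discard these two events. Suppose that $\dist(E_i,\spec H_{\Lambda_x})\ge e^{-\delta n}$, and let $f$ correspond to $E_i$. Then $\norm f\le Ce^{\delta n}$ and
\[
E_ie_x=(E_i-H)f+(H-H_{\Lambda_x})f,\qquad\text{so that}\qquad\norm{\chi_{J_i}(H)e_x}\le Ce^{-2\delta n}.
\]
Let $J_x$ be the union of such intervals $J_i$. By orthogonality, $\norm{\chi_{J_x}(H)e_x}^2\le Ce^{-\delta n}$. For the remaining intervals the same argument applies to $y$, and gives $\norm{\chi_{J\setminus J_x}(H)e_y}^2\le Ce^{-\delta n}$. Therefore
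\[
\Xi(x,y):=\sup_{\abs g\le\chi_J}\abs{\jap{g(H)e_x,e_y}}\le Ce^{-\delta n/2}.
\]
On the discarded events $\Xi\le1/2$. This proves \eqref{eq:dyn}.

\subsection{Proof of Theorem~\ref{thm.loc}(i)}
Fix $J$ as above. By \eqref{eq:dyn} there is $c>0$ such that almost surely
\begin{equation}\label{eq:Xi}
\int e^{c\abs y}\,\Xi(x,y)\,dy<\infty\quad\text{for all rational }x.
\end{equation}
For rational $x$, let $f$ be the projection of $\chi_J(H)e_x$ onto the continuous subspace of $H$, and put $u_t(y)=\jap{e^{-itH}f,e_y}$. Then $\abs{u_t(y)}\le\Xi(x,y)$. By Wiener's theorem and dominated convergence, the time averages of $\norm{u_t}^2_{L^2(\bbR)}$ tend to zero. On the other hand, by \eqref{eq:schur} for the Lebesgue measure,
\[
\norm f^2\min J\le\jap{Hf,f}=\int\abs{u_t}^2d\mu_\omega\le C\int\bigl(\abs{u_t}^2+\abs{u_tu_t'}\bigr)dy\le C\norm{u_t}_{L^2(\bbR)}\norm f .
\]
Hence $f=0$, and $H$ has no continuous spectrum in $J$. Countably many such intervals cover $(0,\infty)\setminus\calE$, and the countable set $\calE\cup\{0\}$ carries no continuous spectral measure. So the spectrum is almost surely pure point.

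By Theorem~\ref{thm.thouless}, $\nu$ has no atoms. By Section~\ref{sec.ids}, almost surely no point of $\calE$ is an eigenvalue. Let $f$ be a normalised eigenfunction with an eigenvalue $E\in J$, and let $u(y)=\jap{f,e_y}$. Non-zero eigenvalues of a positive Hankel operator are simple \cite{MPT}, so $\abs{u(x)u(y)}\le\Xi(x,y)$. Choose a rational $x$ with $u(x)\ne0$. As $u$ is bounded and Lipschitz, \eqref{eq:Xi} implies that $u$ decays exponentially. Finally,
\[
f=E^{-1}\int u(y)e_y\,d\mu_\omega(y)\qquad\text{and}\qquad e_y(t)\le t^{-1/2}e^{-\abs{\log t-y}/2},
\]
which gives the bound on $f(t)$. \qed

\end{document}
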